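\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[numbers,square,sort&compress]{natbib}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Sspace}{\mathcal S}
\newcommand{\D}{\mathcal D}
\newcommand{\Lop}{\mathcal L}
\newcommand{\hull}{H(a)}
\newcommand{\amin}{\underline a}
\newcommand{\amax}{\overline a}
\newcommand{\wmax}{\widehat w}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A Short Proof of the Upper Bound for Front Speeds and of Unbounded Front Widths for Fisher--KPP Equations in Almost Periodic Media}
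\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns Fisher--KPP equations with an almost periodic coefficient on $\R$ or $\Z$. Suppose that the Lyapunov exponent $L$ of the linearized operator is positive at the top $\lambda_1$ of its spectrum. Liang, Xu, Zhou and Zhou recently proved that no transition front is faster than $\lambda_1/L(\lambda_1)$, and that faster solutions of the Cauchy problem have unbounded transition width. We give a short, self-contained proof of both theorems under the same hypotheses. We recenter a fast solution at the maximum points of one explicit quotient, and show that the limit is a nonzero entire solution which tends to zero uniformly in space as $t\to-\infty$. Both theorems follow at once. The proof needs neither the multiplicative ergodic theorem nor the Krein--Milman theorem, and it involves no selection of generic coefficients.
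\end{abstract}

\section{Introduction}

\subsection{Background and the main question}

Let $\Sspace$ be $\R$ or $\Z$. The equation studied here is
\begin{equation}\label{eq:model}
 u_t=\D u+a(x)u(1-u),\qquad x\in\Sspace,
\end{equation}
with $\D u=u_{xx}$ on $\R$ and $\D u(x)=u(x+1)+u(x-1)-2u(x)$ on $\Z$. The coefficient $a$ is almost periodic and has a positive infimum.

When $a$ is constant or periodic, the speeds of fronts fill a half-line $[w^*,+\infty)$; see \citep{Fisher,KPP,BH02,GH06}. For other coefficients one works with the transition fronts of Berestycki and Hamel \citep{BH12}, whose speeds may form a bounded set. Nolen, Roquejoffre, Ryzhik and Zlato\v{s} \citep{NRRZ12} found this phenomenon for localized perturbations of a constant medium. Zlato\v{s} \citep{Zlatos12} constructed fronts in heterogeneous media from positive solutions of the linearized equation.

Let $\lambda_1$ be the top of the spectrum of $\D+a$, and let $L(\lambda_1)$ be the spatial Lyapunov exponent there. Nadin and Rossi \citep{NR17} on $\R$, and Liang, Wang, Zhou and Zhou \citep{LWZZ24} on $\Z$, obtained fronts of \eqref{eq:model} for a range of speeds with upper end
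\[
 \wmax=\frac{\lambda_1}{L(\lambda_1)}.
\]
Liang, Xu, Zhou and Zhou \citep{LXZZ26} then proved that there are no faster fronts when $L(\lambda_1)>0$. Theirs is the only proof of which we are aware. The aim of this paper is to give a simpler one.

\subsection{Spreading solutions and their widths}

Solutions with slowly decaying initial data can spread faster than $\wmax$; their speeds on $\R$ are studied in \citep{LXZ26}. The second theorem of \citep{LXZZ26} says that the transition width of any such fast solution is unbounded. Unbounded widths also occur for steep initial data in certain slowly varying or random media \citep{HN22,CDS23,DHH26}, where they come from long stretches on which the growth rate is high or low.

In \citep{LXZZ26} the width theorem requires considerably more work than the speed bound. Here the two are consequences of the same statement, Proposition~\ref{prop:limit}. We also obtain one sequence of times along which the widths at all levels diverge.

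\subsection{Outline of the proof}

The obstruction to fast propagation used in \citep{LXZZ26} is a weighted mass identity. Its weight comes from Oseledets' theorem and is available only for almost every coefficient in the hull of $a$. A fast solution must therefore be moved to such a coefficient. For the Cauchy problem, this is done by constructing a continuous interface and showing that its record arrival times have positive upper density along a uniquely ergodic mesh.

We use an obstruction that holds for every coefficient. Take $\beta$ slightly larger than $\lambda_1$. For $E>\lambda_1$, let $\phi^\pm$ be the positive solutions of $(\D+a)\phi=E\phi$ that decay at $\pm\infty$. Given a solution $u$ that is faster than $\wmax$, we recenter it at a maximum point of
\[
 \frac{u(t,x)^2}{e^{\beta t}\bigl(\phi^+(x)+\eps\phi^-(x)\bigr)}.
\]
Letting $\eps\downarrow0$ and $E\downarrow\lambda_1$ gives a nonzero entire solution $U$ with
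\[
 U(t,x)^2\leq e^{\beta t}\phi(x),
\]
where $\phi$ is a positive solution of the limiting linear equation at $\lambda_1$. A Liouville theorem shows that this inequality forces $\phi$ to be bounded. Hence $U$ is uniformly small in the distant past, which is incompatible with bounded width.

Three ideas are taken from \citep{LXZZ26}: a uniform local growth estimate, the passage from $U$ to a linear solution when $U^2$ is of order $e^{\beta t}$ with $\beta>\lambda_1$, and the use of time monotonicity of that linear solution. We prove the versions that we need. In particular, a comparison argument replaces their weighted semigroup, and a geometric series replaces their use of the Krein--Milman theorem. Recentering at a maximum is the usual blow-up device, as in \citep{GS81}. The main new points are the choice of the quotient and Proposition~\ref{prop:liouville}.

The results are stated in Section~\ref{sec:setting}. Sections~\ref{sec:local} and \ref{sec:linear} collect the elementary estimates, and Section~\ref{sec:liouville} contains the Liouville theorem. The speed bound and the width theorem are deduced in Sections~\ref{sec:front} and \ref{sec:width}, and Section~\ref{sec:remarks} closes with some comments.

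\section{Assumptions and main results}\label{sec:setting}

\subsection{The hull and the linearized operator}

Our hypotheses and notation are those of \citep{LXZZ26}. The function $a$ is Bohr almost periodic, with
\begin{equation}\label{eq:apos}
 0<\amin:=\inf a\leq\amax:=\sup a<+\infty,
\end{equation}
and on $\R$ it belongs to $C_b^{0,\alpha}(\R)$ for some $\alpha\in(0,1)$. Write $\tau_yg=g(\cdot+y)$. The hull $\hull$ is the closure of $\{\tau_ya:y\in\Sspace\}$ in the uniform norm. It is compact and carries a unique translation-invariant probability measure $\mu_H$. For $g\in\hull$ we study
\begin{equation}\label{eq:kpp}
 u_t=\D u+g(x)u(1-u)=\Lop_gu-gu^2,\qquad \Lop_g:=\D+g.
\end{equation}
Let $\lambda_1$ be the supremum of the spectrum of $\Lop_g$ on $L^2(\R)$ or $\ell^2(\Z)$. As a function of $g$, it is continuous and translation invariant, so it is constant on $\hull$. Since the spectrum of $\D$ has supremum zero, $\lambda_1\geq\amin>0$.

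Let $\Phi_E(r,g)$ be the matrix that maps the Cauchy data at $0$ of a solution of $\Lop_gv=Ev$ to its Cauchy data at $r$. These data are $(v(r),v'(r))$ on $\R$ and $(v(r),v(r-1))$ on $\Z$. Put
\begin{equation}\label{eq:lyap}
 L(E)=\lim_{r\to+\infty}\frac1r\int_{\hull}\log\norm{\Phi_E(r,g)}\,d\mu_H(g).
\end{equation}
We assume throughout that
\begin{equation}\label{eq:wbar}
 L(\lambda_1)>0,\qquad\text{and we set}\qquad \wmax=\frac{\lambda_1}{L(\lambda_1)}.
\end{equation}

\subsection{Transition fronts}

\begin{definition}
A solution $0<u<1$ of \eqref{eq:kpp} on $\R\times\Sspace$ is a transition front if, for some function $X:\R\to\R$,
\begin{equation}\label{eq:ends}
 \lim_{R\to+\infty}\inf_{\substack{t\in\R\\x\leq X(t)-R}}u(t,x)=1,
 \qquad
 \lim_{R\to+\infty}\sup_{\substack{t\in\R\\x\geq X(t)+R}}u(t,x)=0.
\end{equation}
Its global mean speed is $w$ if $(X(t+T)-X(t))/T\to w$ as $T\to+\infty$, uniformly in $t\in\R$.
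\end{definition}

The first result is Theorem~2.2 of \citep{LXZZ26}.

\begin{theorem}\label{thm:front}
Let \eqref{eq:apos} and \eqref{eq:wbar} hold, let $g\in\hull$, and let $u$ be a transition front of \eqref{eq:kpp} with global mean speed $w>0$. Then
\[
 w\leq\wmax.
\]
In addition, whenever $0<q<\lambda_1/w$, there is a constant $C_q$ with
\begin{equation}\label{eq:tail}
 u(t,x)\leq\min\{1,C_qe^{-q(x-X(t))}\}\qquad\text{on }\R\times\Sspace.
\end{equation}
In particular, at every time $t$,
\begin{equation}\label{eq:rate}
 \liminf_{x\to+\infty}\frac{-\log u(t,x)}{x}\geq\frac{\lambda_1}{w}\geq L(\lambda_1).
\end{equation}
\end{theorem}

\subsection{The Cauchy problem}

An initial datum $u_0:\Sspace\to[0,1]$ is called front-like if it is continuous and has limits $1$ at $-\infty$ and $0$ at $+\infty$. For the corresponding solution $u$ of \eqref{eq:kpp} and $0<\theta<1$, put
\[
 x^-_\theta(t)=\inf\{x\in\Sspace:u(t,x)\leq\theta\},\qquad
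 x^+_\theta(t)=\sup\{x\in\Sspace:u(t,x)\geq\theta\}.
\]
The upper spreading speed of the level $\theta$ and, for $0<s<1/2$, the transition width are
\[
 \overline c_\theta(u_0,g)=\limsup_{t\to+\infty}\frac{x^+_\theta(t)}t,
 \qquad
 W_s(t)=\max\{0,x^+_s(t)-x^-_{1-s}(t)\}.
\]
The next two statements contain Theorem~2.5 and Corollary~2.6 of \citep{LXZZ26}.

\begin{theorem}\label{thm:width}
Let \eqref{eq:apos} and \eqref{eq:wbar} hold, let $g\in\hull$, and let $u_0$ be front-like. Suppose that
\begin{equation}\label{eq:fast}
 \overline c_\theta(u_0,g)>\wmax\qquad\text{for some }\theta\in(0,1).
\end{equation}
Then there are times $T_n\to+\infty$ such that
\begin{equation}\label{eq:unbounded}
 \lim_{n\to\infty}W_s(T_n)=+\infty\qquad\text{for every }s\in(0,1/2).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:slow}
Let \eqref{eq:apos} and \eqref{eq:wbar} hold, and let $g\in\hull$. Conclusion \eqref{eq:unbounded} holds for every front-like datum satisfying $u_0(x)\geq b_0e^{-p\max\{x,0\}}$ with $b_0>0$ and $0<p<L(\lambda_1)$.
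\end{corollary}

\section{Uniform estimates for the leading edge}\label{sec:local}

We use three standard parabolic tools; see \citep{Lieberman} for the continuous case.

\emph{Comparison.} Besides the comparison principle on bounded intervals, we use its form on the whole space. If $z$ is continuous and bounded above on $[t_0,t_1]\times\Sspace$, $z(t_0)\leq0$, and $z_t\leq\D z+kz$ for $t>t_0$ with $k$ bounded, then $z\leq0$. For instance, solutions $0\leq u\leq1$ of \eqref{eq:kpp} satisfy
\begin{equation}\label{eq:heat}
 e^{t\D}u(0)\leq u(t)\leq e^{\amax t}e^{t\D}u(0),\qquad t\geq0.
\end{equation}

\emph{Harnack's inequality.} Given $R,h>0$, there is $\kappa=\kappa(R,h,\amax)\in(0,1)$ such that every solution $z\geq0$ of $z_t=\D z+kz$ on $(t-1,+\infty)\times\Sspace$, with a coefficient $0\leq k\leq\amax$, satisfies
\begin{equation}\label{eq:harnack}
 z(t+h,y)\geq\kappa z(t,x),\qquad |y-x|\leq R.
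\end{equation}
On $\Z$, repeated integration of the equation gives this with the factor $e^{-2h}h^j/j!$, where $j=|y-x|$. If $\phi>0$ solves $\Lop_g\phi=E\phi$, we may take $z=e^{Et}\phi$ and $h=1$ to get
\begin{equation}\label{eq:elliptic}
 \phi(y)\geq\kappa e^{-E}\phi(x),\qquad |y-x|\leq R.
\end{equation}

\emph{Compactness.} Consider a locally bounded sequence of solutions of \eqref{eq:kpp}, or of its linearization, with coefficients in $\hull$. Along a subsequence, the coefficients converge uniformly and the solutions converge locally uniformly to a solution of the limiting equation. This follows from interior Schauder estimates on $\R$ and from the equation itself on $\Z$. For the same reason, a bounded entire solution has a bounded time derivative.

The following variant of \citep[Lemmas~3.1 and 3.2]{LXZZ26} needs no smallness assumption on the solution.

\begin{lemma}\label{lem:growth}
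Let $0<b<\lambda_1$ and $h>0$. There is $c=c(b,h)\in(0,1)$ such that, for all $g\in\hull$, $x\in\Sspace$ and $T\geq h$,
\begin{align}
 u(t+T,x)&\geq c\min\{1,e^{bT}u(t,x)\},\label{eq:growth}\\
 V(t+T,x)&\geq c\,e^{bT}V(t,x),\label{eq:lineargrowth}
\end{align}
whenever $0\leq u\leq1$ solves \eqref{eq:kpp} and $V\geq0$ solves $V_t=\Lop_gV$ on $(t-1,+\infty)\times\Sspace$.
\end{lemma}

\begin{proof}
After a translation, $(t,x)=(0,0)$. For $R\in\N$, let $\Lambda_R(g)$ be the largest eigenvalue of $\Lop_g$ on $(-R,R)\cap\Sspace$ with zero boundary values at $\pm R$. By the variational principle, $\Lambda_R$ is continuous on $\hull$ and increases to $\lambda_1$ as $R\to\infty$. Dini's theorem provides $R$ and $\delta\in(0,1)$ such that $\Lambda_R\geq b+\amax\delta$ on $\hull$. Let $\varphi$ be the corresponding positive eigenfunction with maximum one. It depends continuously on $g$, so $\varphi(0)\geq\eta$ for some $\eta\in(0,1]$ independent of $g$.

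With $\kappa$ as in \eqref{eq:harnack}, set
\[
 \underline u(t,y)=\rho e^{b(t-h)}\varphi(y),\qquad
 \rho=\min\{\delta e^{-bT},\kappa u(0,0)\}.
\]
For $h\leq t\leq T$ and $|y|<R$ we have $0\leq\underline u\leq\delta$, and hence
\[
 \underline u_t=b\underline u\leq(\Lambda_R(g)-\amax\delta)\underline u\leq\Lop_g\underline u-g\underline u^2.
\]
Also $\underline u\leq u$ at $y=\pm R$ and, by \eqref{eq:harnack}, at $t=h$. Therefore $u(T,0)\geq\eta\rho e^{b(T-h)}$, which gives \eqref{eq:growth} with $c=\eta e^{-bh}\min\{\delta,\kappa\}$. For \eqref{eq:lineargrowth}, make the same comparison in the linear equation with $\rho=\kappa V(0,0)$.
\end{proof}

\begin{proposition}\label{prop:tail}
Estimate \eqref{eq:tail} holds for every transition front with global mean speed $w>0$ and every $q\in(0,\lambda_1/w)$.
\end{proposition}

\begin{proof}
Pick $v>w$ with $b:=qv<\lambda_1$, and let $c=c(b,1)$. There are $R>0$ and $T_0\geq1$ such that, for all $t$,
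\[
 u(t,x)<c\quad\text{if }x\geq X(t)+R,\qquad
 X(t+T)\leq X(t)+vT\quad\text{if }T\geq T_0.
\]
Given $(t,x)$, put $T=(x-X(t)-R)/v$. If $T\geq T_0$, then $u(t+T,x)<c$, so \eqref{eq:growth} forces $u(t,x)<e^{-bT}$. If $T<T_0$, we use $u\leq1$. In both cases $u(t,x)\leq e^{b(T_0-T)}$, which is \eqref{eq:tail} with $C_q=e^{bT_0+qR}$.
\end{proof}

\section{Properties of the linearized equation}\label{sec:linear}

The Lyapunov exponent enters only through the next lemma. It is known: it follows from the description of the decaying solutions in \citep{JM82,NR17,LWZZ24} and the Thouless formula, as recalled in \citep[Section~2.1]{LXZZ26}. We give a direct proof.

\begin{lemma}\label{lem:weyl}
For $E>\lambda_1$ and $g\in\hull$, the equation $\Lop_g\phi=E\phi$ has positive solutions $\phi^\pm$ such that, for some $\mu\geq L(\lambda_1)$,
\begin{equation}\label{eq:weyl}
 \log\phi^\pm(x)=\mp\mu x+o(|x|)\qquad\text{as }|x|\to\infty.
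\end{equation}
\end{lemma}

\begin{proof}
The kernel $G_g$ of $(E-\Lop_g)^{-1}=\int_0^\infty e^{-Et}e^{t\Lop_g}\,dt$ is strictly positive. By the resolvent identity, $G_g(x,y)$ is continuous in $g$. As for any one-dimensional Schr\"odinger operator with bounded potential, $G_g(x,y)=\phi^-(x)\phi^+(y)$ for $x\leq y$, where $\phi^\pm$ are solutions that are square integrable at $\pm\infty$ \citep{Teschl00,Teschl14}. We may thus take $\phi^\pm>0$, and
\[
 \phi^-(x)\phi^+(x)=G_{\tau_xg}(0,0),\qquad
 \log\frac{\phi^+(x)}{\phi^+(x+1)}=\log\frac{G_{\tau_xg}(0,0)}{G_{\tau_xg}(0,1)}.
\]
The first function lies between two positive constants. The second is almost periodic, with a mean value $\mu$ independent of $g$. Summing it on $\Z$, or integrating it and using \eqref{eq:elliptic} on $\R$, we obtain \eqref{eq:weyl}. Square integrability gives $\mu\geq0$.

The inequality $\mu\geq L(\lambda_1)$ is a Sturm comparison. Let $\Gamma_E(\cdot,\xi)$ be the solution that vanishes at $\xi$ and has derivative, or forward difference, equal to one there. Its Wronskian with $\phi^+$ is constant, so $\Gamma_E(\cdot,\xi)/\phi^+$ is increasing. Hence $\Gamma_E(x,\xi)\geq0$ for $x\geq\xi$ and every $E>\lambda_1$, and by continuity also for $E=\lambda_1$. Variation of constants, with a sum in place of the integral on $\Z$, gives
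\[
 \Gamma_E(x,\xi)-\Gamma_{\lambda_1}(x,\xi)
 =(E-\lambda_1)\int_\xi^x\Gamma_E(x,y)\Gamma_{\lambda_1}(y,\xi)\,dy\geq0,\qquad x\geq\xi.
\]
Since $\Gamma_E(\cdot,\xi)$ is a linear combination of $\phi^\pm$, it follows that $0\leq\Gamma_{\lambda_1}(x,\xi)\leq e^{\mu x+o(x)}$ as $x\to+\infty$. The functions $\Gamma_{\lambda_1}(\cdot,\xi)$, $\xi\in\Sspace$, are not all proportional, because no nonzero solution vanishes at every $\xi$. So every solution at $\lambda_1$ is bounded in modulus by $e^{\mu x+o(x)}$. On $\R$, integrating the equation gives the same bound for its derivative. Thus $\limsup_{r\to+\infty}r^{-1}\log\norm{\Phi_{\lambda_1}(r,g)}\leq\mu$ for every $g$. These quotients are uniformly bounded for $r\geq1$, and Fatou's lemma in \eqref{eq:lyap} yields $L(\lambda_1)\leq\mu$.
\end{proof}

We also need a one-dimensional case of the Liouville property of Berestycki, Caffarelli and Nirenberg \citep[Theorem~1.7]{BCN97}; see Pinchover \citep{Pinchover07} for subsolutions. In one dimension a Wronskian suffices, and no property of $g$ is used.

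\begin{lemma}\label{lem:sub}
Let $\phi>0$ and $f\leq1$ satisfy $\Lop_g\phi=\lambda_1\phi$ and $\Lop_gf\geq\lambda_1f$ on $\Sspace$, in the classical sense. If $f$ is positive somewhere, then $f/\phi$ is a positive constant. In particular, $\phi$ is then bounded.
\end{lemma}

\begin{proof}
Let $\omega=\phi f'-\phi'f$ on $\R$, and $\omega(x)=\phi(x)f(x+1)-\phi(x+1)f(x)$ on $\Z$. The derivative, or backward difference, of $\omega$ is $\phi(\Lop_g-\lambda_1)f\geq0$. So $\omega$ is nondecreasing.

Suppose that $f/\phi$ is not constant. Then neither is its positive part, and after reflecting $x$ if necessary, that positive part increases somewhere. This gives a point $x_0$ with $f(x_0)>0$ and $\omega(x_0)>0$. For $x\geq x_0$ we have $\omega(x)\geq\omega(x_0)$, so $f/\phi$ increases there and $0<f\leq1$. The derivative, or forward difference, of $\phi/f$ at such a point is
\[
 -\frac{\omega(x)}{f(x)^2}\qquad\text{or}\qquad-\frac{\omega(x)}{f(x)f(x+1)},
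\]
and is therefore at most $-\omega(x_0)$. This is impossible for a positive function on a right half-line.
\end{proof}

\section{A Liouville theorem for entire solutions}\label{sec:liouville}

The next property is usually derived from the form of the extreme rays of the cone of positive solutions; see \citep{KT85,Pinchover88}, \citep[Remark~2.1]{LinZhang19} and \citep[Lemma~5.1]{LXZZ26}. In an almost periodic medium it follows from \eqref{eq:lineargrowth} by summing a Neumann series, as in the spectral theory of positive operators.

\begin{lemma}\label{lem:mono}
Let $g\in\hull$. Every solution $V\geq0$ of $V_t=\Lop_gV$ on $\R\times\Sspace$ satisfies $\Lop_gV\geq\lambda_1V$.
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the set of all such solutions. Fix $0<b<\lambda_1$ and $h>0$, and put $r=e^{-bh}$ and $c=c(b,h)$. By \eqref{eq:lineargrowth}, pointwise in $x$,
\begin{equation}\label{eq:past}
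 V(t-nh)\leq c^{-1}r^nV(t),\qquad V\in\mathcal H,\quad t\in\R,\quad n=0,1,2,\dots
\end{equation}
In particular, there is a least $K\geq0$ such that $V(t-h)\leq KV(t)$ for all $V\in\mathcal H$ and all $t$.

Suppose that $K>r$. For $V\in\mathcal H$, the function $Z(t)=KV(t)-V(t-h)$ also belongs to $\mathcal H$. We have
\[
 V(t)=\sum_{n=0}^\infty K^{-n-1}Z(t-nh)\leq\frac{Z(t)}{c(K-r)}.
\]
Indeed, the series telescopes, its remainder $K^{-n}V(t-nh)$ tends to zero by \eqref{eq:past}, and the inequality is \eqref{eq:past} for $Z$. Rearranging gives
\[
 V(t-h)\leq\bigl(K-c(K-r)\bigr)V(t)\qquad\text{for all }V\in\mathcal H,
\]
contrary to the choice of $K$. Hence $V(t-h)\leq e^{-bh}V(t)$. Letting $h\downarrow0$ and then $b\uparrow\lambda_1$, we get $\Lop_gV=V_t\geq\lambda_1V$.
\end{proof}

\begin{proposition}\label{prop:liouville}
Let $g\in\hull$, let $\beta>\lambda_1$, and let $\phi>0$ solve $\Lop_g\phi=\lambda_1\phi$. Suppose that \eqref{eq:kpp} has an entire solution $0\leq U\leq1$ with $U(0,0)>0$ and
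\begin{equation}\label{eq:square}
 U(t,x)^2\leq e^{\beta t}\phi(x)\qquad\text{on }\R\times\Sspace.
\end{equation}
Then $\phi$ is bounded.
\end{proposition}

\begin{proof}
Put $A=\amax/(\beta-\lambda_1)$. By \eqref{eq:square},
\[
 (\partial_t-\Lop_g)U=-gU^2\leq0,\qquad
 (\partial_t-\Lop_g)(U+Ae^{\beta t}\phi)=\amax e^{\beta t}\phi-gU^2\geq0.
\]
By comparison, the linear solution $e^{(t+k)\Lop_g}U(-k)$, which is bounded on bounded time intervals, lies between $U$ and $U+Ae^{\beta t}\phi$ for $t\geq-k$. Letting $k\to\infty$ along a subsequence, we obtain an entire solution of $V_t=\Lop_gV$ with
\[
 U\leq V\leq U+Ae^{\beta t}\phi.
\]
Fix $t<0$ with $Ae^{(\beta-\lambda_1)t}\phi(0)<U(0,0)$, and set $f=V(t)-Ae^{\beta t}\phi$. Then $f\leq U(t)\leq1$, and $\Lop_gf\geq\lambda_1f$ by Lemma~\ref{lem:mono}.

If $f\leq0$ everywhere, then $U(t)\leq Ae^{\beta t}\phi$. Comparison with the linear equation on $[t,0]$ then gives $U(0,0)\leq Ae^{(\beta-\lambda_1)t}\phi(0)$, contrary to the choice of $t$. So $f$ is positive somewhere, and Lemma~\ref{lem:sub} applies.
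\end{proof}

\section{Proof of the upper bound on front speeds}\label{sec:front}

Both theorems rest on the following proposition, which assumes nothing about the width of the solution.

\begin{proposition}\label{prop:limit}
Let $g\in\hull$, and let $u$ solve \eqref{eq:kpp} with a front-like datum satisfying \eqref{eq:fast}. Then there are $t_n\to+\infty$ and $x_n\in\Sspace$ such that $u(t_n+t,x_n+x)$ converges locally uniformly to an entire solution $U$ of \eqref{eq:kpp} with some coefficient $g_*\in\hull$, and
\begin{equation}\label{eq:vanishing}
 U(0,0)>0,\qquad \lim_{t\to-\infty}\sup_{x\in\Sspace}U(t,x)=0.
\end{equation}
\end{proposition}

\begin{proof}
Choose $v$, $\beta$ and $b$, in this order, so that
\begin{equation}\label{eq:parameters}
 \wmax<v<\overline c_\theta(u_0,g),\qquad
 \lambda_1<\beta<\min\{2\lambda_1,vL(\lambda_1)\},\qquad
 \frac\beta2<b<\lambda_1.
\end{equation}
Let $c=c(b,1)$, and fix $T\geq1$ with $ce^{bT}>e^{\beta T/2}$. For the moment, fix also $E>\lambda_1$. With $\phi^\pm$ as in Lemma~\ref{lem:weyl}, define for $\eps\geq0$
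\[
 F_\eps(t,x)=\frac{u(t,x)^2}{e^{\beta t}\bigl(\phi^+(x)+\eps\phi^-(x)\bigr)},
 \qquad t\geq1,\quad x\in\Sspace.
\]
If $\eps>0$, then $F_\eps\to0$ as $t+|x|\to\infty$, by \eqref{eq:weyl}. So $F_\eps$ attains its positive maximum at some point $(t_\eps,x_\eps)$.

We first claim that
\begin{equation}\label{eq:nondegenerate}
 u(t_\eps,x_\eps)\geq e^{-bT}.
\end{equation}
Otherwise \eqref{eq:growth} would give
\[
 u(t_\eps+T,x_\eps)\geq ce^{bT}u(t_\eps,x_\eps)>e^{\beta T/2}u(t_\eps,x_\eps),
\]
and $F_\eps$ would be larger at $(t_\eps+T,x_\eps)$ than at its maximum point.

Next we show that $t_\eps\to+\infty$ as $\eps\downarrow0$. By the choice of $v$, there are points $(t,x)$ with $t$ arbitrarily large, $x\geq vt$ and $u(t,x)\geq\theta$. At these points
\[
 F_0(t,x)\geq\theta^2e^{(\mu-\beta/v)x+o(x)},
\]
and $\mu\geq L(\lambda_1)>\beta/v$. Thus $F_0$ is unbounded, and $\max F_\eps\to+\infty$ as $\eps\downarrow0$. Since $\max F_\eps\leq1/\phi^+(x_\eps)$, we get $\phi^+(x_\eps)\to0$, that is, $x_\eps\to+\infty$. By \eqref{eq:heat}, $u(t,x)\to0$ as $x\to+\infty$, uniformly for bounded $t$. Hence \eqref{eq:nondegenerate} forces $t_\eps\to+\infty$.

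Now, for each $n\geq1$, take $E=\lambda_1+1/n$ and then $\eps$ so small that $t_\eps\geq n$. Call the maximum point $(t_n,x_n)$, and set
\[
 u_n(t,x)=u(t_n+t,x_n+x),\qquad
 \phi_n(x)=\frac{(\phi^++\eps\phi^-)(x_n+x)}{(\phi^++\eps\phi^-)(x_n)}.
\]
Maximality and $u(t_n,x_n)\leq1$ give
\[
 u_n(t,x)^2\leq e^{\beta t}\phi_n(x),\qquad t\geq1-n,\quad x\in\Sspace.
\]
Since $\phi_n(0)=1$, inequality \eqref{eq:elliptic} bounds $\phi_n$ and $1/\phi_n$ on bounded sets, uniformly in $n$. Along a subsequence, therefore, $\tau_{x_n}g\to g_*$, $u_n\to U$ and $\phi_n\to\phi$. Here $U$ is an entire solution with coefficient $g_*$, and $\phi>0$ solves $\Lop_{g_*}\phi=\lambda_1\phi$. The limits satisfy \eqref{eq:square}, and $U(0,0)\geq e^{-bT}$ by \eqref{eq:nondegenerate}. Proposition~\ref{prop:liouville} shows that $\phi$ is bounded, so \eqref{eq:square} implies \eqref{eq:vanishing}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:front}]
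By \eqref{eq:ends}, the datum $u(0,\cdot)$ is front-like and $x^+_{1/2}(t)=X(t)+O(1)$. So the level $1/2$ has upper spreading speed $w$. Suppose that $w>\wmax$, and apply Proposition~\ref{prop:limit}. Choose $t<0$ with $\sup_xU(t,x)<1/2$. Since $U(0,0)>0$, the upper bound in \eqref{eq:heat} shows that $U(t,y)>0$ for some $y$.

By the second limit in \eqref{eq:ends}, the sequence $x_n+y-X(t_n+t)$ is bounded above. By the first, there is then an integer $R$ such that $u(t_n+t,x_n+y-R)\geq1/2$ for all $n$. Hence $U(t,y-R)\geq1/2$, a contradiction. This proves $w\leq\wmax$. Proposition~\ref{prop:tail} gives \eqref{eq:tail}, and \eqref{eq:rate} follows because $q<\lambda_1/w$ is arbitrary.
\end{proof}

\section{Proof of the unbounded-width result}\label{sec:width}

\begin{proof}[Proof of Theorem~\ref{thm:width}]
Take $U$, $t_n$ and $x_n$ from Proposition~\ref{prop:limit}. The function $M(t)=\sup_xU(t,x)$ is continuous, because $U_t$ is bounded, and it tends to zero as $t\to-\infty$. It also exceeds $1/2$ at some time. Otherwise $U_t\geq\D U+\frac12\amin U$ everywhere, and so
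\[
 U(t,0)\geq e^{\amin t/2}\bigl(e^{t\D}U(0)\bigr)(0)\longrightarrow+\infty,
\]
since the heat kernel is of order $t^{-1/2}$ on bounded sets. Hence $M(t_*)=1/2$ for some $t_*$. Put $T_n=t_n+t_*$.

Let $0<s<1/2$, and choose $y$ with $U(t_*,y)>s$. For every $R\in\N$ we have $U(t_*,y-R)\leq1/2<1-s$. Thus, for all large $n$,
\[
 x^+_s(T_n)\geq x_n+y,\qquad x^-_{1-s}(T_n)\leq x_n+y-R,
\]
and $W_s(T_n)\geq R$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:slow}]
For $x\geq0$ we have $u_0(y)\geq b_0e^{-px}$ at all $y\leq x$. By \eqref{eq:heat} and the symmetry of the heat kernel, $u(1,x)\geq\frac12b_0e^{-px}$. Since $p<L(\lambda_1)$, we can choose $b$ with $p\wmax<b<\lambda_1$. For $x\geq b/p$, inequality \eqref{eq:growth} gives
\[
 u(1+px/b,x)\geq\theta:=c(b,1)\min\{1,b_0/2\}.
\]
Therefore $\overline c_\theta(u_0,g)\geq b/p>\wmax$, and Theorem~\ref{thm:width} applies.
\end{proof}

\section{Further remarks}\label{sec:remarks}

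The quasiperiodic examples of \citep[Section~8]{LXZZ26}, among them the almost Mathieu coefficients at supercritical coupling, are obtained there by verifying \eqref{eq:wbar}. The present proof covers them without change.

The limiting coefficient $g_*$ in Proposition~\ref{prop:limit} has a bounded positive solution at $\lambda_1$. By Oseledets' theorem and \eqref{eq:wbar}, such coefficients form a $\mu_H$-null set. The maximum points therefore lead to the exceptional set that the argument of \citep{LXZZ26} is designed to avoid. The solution $\phi$ is not claimed to be square integrable, so this is consistent with examples that have no eigenvalues.

The choice of $\beta$ in \eqref{eq:parameters} needs a speed strictly above $\wmax$. We do not settle the questions raised in \citep{LXZZ26} about fronts of speed exactly $\wmax$ and about the growth of $W_s(t)$ along all times.

\begin{thebibliography}{99}

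\bibitem{BCN97}
H.~Berestycki, L.~Caffarelli and L.~Nirenberg,
Further qualitative properties for elliptic equations in unbounded domains,
\emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} (4) \textbf{25} (1997), 69--94.

\bibitem{BH02}
H.~Berestycki and F.~Hamel,
Front propagation in periodic excitable media,
\emph{Comm. Pure Appl. Math.} \textbf{55} (2002), 949--1032.

\bibitem{BH12}
H.~Berestycki and F.~Hamel,
Generalized transition waves and their properties,
\emph{Comm. Pure Appl. Math.} \textbf{65} (2012), 592--648.

\bibitem{CDS23}
J.~\v{C}ern\'y, A.~Drewitz and L.~Schmitz,
(Un-)bounded transition fronts for the parabolic Anderson model and the randomized F-KPP equation,
\emph{Ann. Appl. Probab.} \textbf{33} (2023).

\bibitem{DHH26}
A.~Drewitz, P.~Hanigk and L.~Hartung,
Sublinear power-law growth of level set diameters in heterogeneous F-KPP equations,
preprint (2026), arXiv:2611.03332.

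\bibitem{Fisher}
R.~A.~Fisher,
The wave of advance of advantageous genes,
\emph{Ann. Eugenics} \textbf{7} (1937), 355--369.

\bibitem{GS81}
B.~Gidas and J.~Spruck,
A priori bounds for positive solutions of nonlinear elliptic equations,
\emph{Comm. Partial Differential Equations} \textbf{6} (1981), 883--901.

\bibitem{GH06}
J.-S.~Guo and F.~Hamel,
Front propagation for discrete periodic monostable equations,
\emph{Math. Ann.} \textbf{335} (2006), 489--525.

\bibitem{HN22}
F.~Hamel and G.~Nadin,
Diameters of the level sets for reaction-diffusion equations in nonperiodic slowly varying media,
\emph{Proc. Amer. Math. Soc.} \textbf{150} (2022).

\bibitem{JM82}
R.~Johnson and J.~Moser,
The rotation number for almost periodic potentials,
\emph{Comm. Math. Phys.} \textbf{84} (1982), 403--438.

\bibitem{KPP}
A.~N.~Kolmogorov, I.~G.~Petrovskii and N.~S.~Piskunov,
\'Etude de l'\'equation de la diffusion avec croissance de la quantit\'e de mati\`ere et son application \`a un probl\`eme biologique,
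\emph{Bull. Univ. \'Etat Moscou, S\'er. Internat. A} \textbf{1} (1937), 1--25.

\bibitem{KT85}
A.~Kor\'anyi and J.~C.~Taylor,
Minimal solutions of the heat equation and uniqueness of the positive Cauchy problem on homogeneous spaces,
\emph{Proc. Amer. Math. Soc.} \textbf{94} (1985), 273--278.

\bibitem{LWZZ24}
X.~Liang, H.~Wang, Q.~Zhou and T.~Zhou,
Traveling fronts for Fisher--KPP lattice equations in almost-periodic media,
\emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire} \textbf{41} (2024); arXiv:2104.13805.

\bibitem{LXZZ26}
X.~Liang, L.~Xu, Q.~Zhou and T.~Zhou,
An upper bound for the mean speed of transition fronts and unbounded front widths for Fisher--KPP equations in almost periodic media,
preprint (2026), arXiv:2609.30760.

\bibitem{LXZ26}
X.~Liang, L.~Xu and T.~Zhou,
Spreading speeds for Fisher--KPP equations with slowly decaying initial data in an almost periodic setting,
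preprint (2026), arXiv:2606.31553.

\bibitem{Lieberman}
G.~M.~Lieberman,
\emph{Second Order Parabolic Differential Equations},
World Scientific, 1996.

\bibitem{LinZhang19}
F.~Lin and Q.~S.~Zhang,
On ancient solutions of the heat equation,
\emph{Comm. Pure Appl. Math.} \textbf{72} (2019), 2006--2028.

\bibitem{NR17}
G.~Nadin and L.~Rossi,
Generalized transition fronts for one-dimensional almost periodic Fisher--KPP equations,
\emph{Arch. Ration. Mech. Anal.} \textbf{223} (2017), 1239--1267.

\bibitem{NRRZ12}
J.~Nolen, J.-M.~Roquejoffre, L.~Ryzhik and A.~Zlato\v{s},
Existence and non-existence of Fisher--KPP transition fronts,
\emph{Arch. Ration. Mech. Anal.} \textbf{203} (2012), 217--246.

\bibitem{Pinchover88}
Y.~Pinchover,
Representation theorems for positive solutions of parabolic equations,
\emph{Proc. Amer. Math. Soc.} \textbf{104} (1988), 507--515.

\bibitem{Pinchover07}
Y.~Pinchover,
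A Liouville-type theorem for Schr\"odinger operators,
\emph{Comm. Math. Phys.} \textbf{272} (2007), 75--84.

\bibitem{Teschl00}
G.~Teschl,
\emph{Jacobi Operators and Completely Integrable Nonlinear Lattices},
American Mathematical Society, 2000.

\bibitem{Teschl14}
G.~Teschl,
\emph{Mathematical Methods in Quantum Mechanics}, 2nd ed.,
American Mathematical Society, 2014.

\bibitem{Zlatos12}
A.~Zlato\v{s},
Transition fronts in inhomogeneous Fisher--KPP reaction-diffusion equations,
\emph{J. Math. Pures Appl.} \textbf{98} (2012), 89--102.

\end{thebibliography}

\end{document}
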